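\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ques*}{Question}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{/\!/}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

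\title{The Segal conjecture for large objects beyond $I$-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burklund and Subramanian showed that $X\to X^{tC_p}$ is an isomorphism when $X$ is $p$-complete, bounded below and has homology complete at the augmentation ideal $I$ of the Steenrod algebra. We prove this, together with its analogue for every finite $p$-group, under a much weaker hypothesis which involves only the Milnor operations $P^s_t$ with $t$ large relative to $s$. The result applies to every bounded below ring spectrum whose homology is a finitely generated algebra, and so to $X(n)$, $T(n)$ and $y(n)$. We also prove that no condition on homology is both necessary and sufficient, and we determine which finite type spectra have their cohomology split off from that of a finite type spectrum satisfying the Segal conjecture.
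\end{abstract}

\section{Introduction}

Segal's Burnside ring conjecture describes the stable cohomotopy of the classifying space of a finite group $G$. For a $p$-group it amounts to a splitting
\[ \Ss^{BG}\cong\bigoplus_{(H)}\Sigma^\infty_+BW_G(H) \]
after $p$-completion, where $(H)$ runs over the conjugacy classes of subgroups and $W_G(H)$ is the Weyl group. Carlsson \cite{Car84} proved it by reducing to elementary abelian groups, for which Adams, Gunawardena and Miller \cite{AGM} supplied the calculation. The first case to be settled was $G=C_p$, where the statement can be phrased using the Tate construction for the trivial action.

\begin{thm}[\cite{Lin80,Gun80}]
The canonical map $\Ss_p\to\Ss_p^{tC_p}$ is an isomorphism.
\end{thm}

Burklund and Subramanian \cite{BS} asked how far the sphere can be enlarged.

\begin{ques*}
Which spectra $X$ satisfy the Segal conjecture for $C_p$, in the sense that $X\to X^{tC_p}$ is an isomorphism?
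\end{ques*}

Completions of finite spectra do, and so do completed sums of spheres, by work of Yuan \cite{Yuan}. The main theorem of \cite{BS} covers the $p$-complete, bounded below spectra whose homology is \emph{$I$-complete}: $H_*X\cong\lim_n H_*X/I^nH_*X$, where $I$ is the augmentation ideal of the Steenrod algebra $\A$. Subramanian \cite{Sub26} recently treated all finite $p$-groups under the same hypothesis. In each of these results the homology is assembled from modules on which $\A$ acts trivially. Our main theorem allows far more complicated building blocks.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be a $p$-complete, bounded below spectrum with tamely complete homology. Then $X\to X^{tC_p}$ is an isomorphism. More generally, for every finite $p$-group $G$ the canonical map
\[ (\Ss_p^{BG}\otimes X)^\wedge_p\longrightarrow X^{BG} \]
is an isomorphism.
\end{thm}

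\begin{defn}\label{defn:tame}
Let $P^s_t\in\A$ be the Milnor basis element dual to $\xi_t^{p^s}$. An $\A$-module is \emph{tame} if, for each $s\geq0$, the operation $P^s_t$ acts on it as zero for all sufficiently large $t$. An $\A$-module $N$ is \emph{tamely complete} if it has a filtration by submodules $N=N_0\supseteq N_1\supseteq\cdots$ such that each $N_n/N_{n+1}$ is tame and $N\cong\lim_nN/N_n$.
\end{defn}

An $I$-complete module is tamely complete. The hypothesis also holds whenever $P^s_tx=0$ for $t\gg0$, for each $s$ and each class $x\in H^*X$ (Example~\ref{ex:coh}). This leaves room for infinitely many of the reduced powers $P^{p^s}$ to act nontrivially on $x$, as they do on many Thom classes.

\begin{corr}[Examples~\ref{ex:ring} and \ref{ex:Xn}]
Let $X$ be the $p$-completion of a bounded below homotopy ring spectrum whose mod $p$ homology is a finitely generated algebra. Then the conclusions of Theorem~\ref{intro:main} hold. In particular, for all $n\geq1$,
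\[ X(n)^{tC_p}\cong X(n)^\wedge_p,\qquad T(n)^{tC_p}\cong T(n)^\wedge_p,\qquad y(n)^{tC_p}\cong y(n). \]
\end{corr}

Apart from $X(n)$ with $n<p$, none of these spectra has $I$-complete homology. The colimits of the three families are $MU$, $BP$ and $\F_p$, for which the Segal conjecture is false.

One would like to finish the story with a condition on the $\A$-module $H_*X$ that is necessary as well as sufficient. Our second theorem says that there is no such condition. It also identifies the strongest necessary condition that is inherited by summands. Let $K$ be the kernel of the residue map $\widehat H^*(C_p;\F)\to\Sigma^{-1}\F$.

\begin{thm}[Theorems~\ref{thm:nohom} and \ref{thm:summand}]\label{intro:no}
Consider $p$-complete, bounded below spectra of finite type.
\begin{enumerate}
\item There are two such spectra with isomorphic homology over $\A$, of which one satisfies the Segal conjecture for every finite $p$-group and the other fails it for $C_p$.
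\item The cohomology of such a spectrum $X$ is a summand of the cohomology of one satisfying the Segal conjecture for $C_p$ if and only if $\Hom_\A(K\otimes H^*X,\A)=0$.
\end{enumerate}
\end{thm}

As in \cite{Lin80} and \cite{BS}, the proof of Theorem~\ref{intro:main} passes through a limit of Adams spectral sequences. For $C_p$ this reduces it to the vanishing of $\Ext_\A(K,H_*X)$. For trivial modules the vanishing is the calculation of \cite{LDMA,Gun80}, and $I$-completeness serves to reduce to that case. Tame modules need a new calculation. We show that the Tor-equivalences of \cite{LDMA,Gun80,AGM} remain Tor-equivalences over a normal sub-Hopf algebra $\B\subseteq\A$ with unbounded profile function, however slowly that function grows.

Our tool is the description of the Singer construction by a bimodule, due to \cite{AGM}. It reduces the problem to showing that $\Tor^\B_s(\F,\F)$, as a module over $\A\mm\B$, is built from trivial modules. This holds because the degrees in which it is nonzero have countable closure in $\mathbb Z_p$.

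\begin{rmk}
The hypothesis of tameness is sharp on the $E_2$-page. For a Hopf ideal $J\subseteq\A$, the groups $\Ext_\A(K,N)$ vanish for all $\A/J$-modules $N$ exactly when $\A/J$ is tame (Proposition~\ref{prop:sharp}). Theorem~\ref{intro:main} allows $I$ to be replaced by any such $J$ in the theorems of \cite{BS,Sub26}.
\end{rmk}

\begin{rmk}
Another extension of the Segal conjecture concerns the permutation action on $X^{\otimes G}$. It holds for all bounded below $X$; see \cite{NS,BR,Nik26} and the references there. We consider only trivial actions.
\end{rmk}

Section~\ref{sec:alg} contains the algebra and Section~\ref{sec:main} the proof of the main theorem. Examples follow in Section~\ref{sec:ex}, and Theorem~\ref{intro:no} is proved in Section~\ref{sec:no}.

\subsection*{Conventions}

From now on spectra, including $\Ss$, are $p$-complete, and tensor products and colimits are $p$-completed. This does not change the Tate construction of a bounded below spectrum, which is already $p$-complete \cite[Lemma~I.2.9]{NS}. Homology has coefficients in $\F$. A spectrum has \emph{finite type} if it is bounded below and its homology is finite in each degree.

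Modules are graded cohomologically, and $\Hom$ and $\Ext$ include all internal degrees. We regard $H_*X=\pi_*(\F\otimes X)$ as a left $\A$-module with $H_iX$ in degree $-i$. We write $\A_*=\F[\xi_1,\xi_2,\dots]\otimes E[\tau_0,\tau_1,\dots]$, with
\[ \Delta\xi_t=\sum_j\xi_{t-j}^{p^j}\otimes\xi_j,\qquad \Delta\tau_t=\tau_t\otimes1+\sum_j\xi_{t-j}^{p^j}\otimes\tau_j, \]
and $Q_t$ is dual to $\tau_t$. We put $\widehat H=\widehat H^*(C_p;\F)=E[u]\otimes\F[y^{\pm1}]$. When $p=2$ the symbols $\tau_t$, $Q_t$ and $u$ are to be omitted, and $|\xi_t|=2^t-1$, $|y|=1$.

\section{The Singer construction and sub-Hopf algebras}\label{sec:alg}

We begin by describing tame modules in terms of quotients of $\A$.

\begin{cons}\label{cons:B}
A \emph{profile} is a nondecreasing, unbounded function $h\colon\mathbb N\to\mathbb N$ with $h(0)=h(1)=0$. Let $\Lambda_*\subseteq\A_*$ be the subalgebra generated by the $\xi_t^{p^{h(t)}}$ and by the $\tau_t$ with $h(t)=0$. The coproduct formulas show that it is a sub-Hopf algebra. The quotient
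\[ \B_*=\A_*\mm\Lambda_*=\F[\xi_1,\xi_2,\dots]/(\xi_t^{p^{h(t)}})\otimes E[\tau_t: h(t)>0] \]
is dual to a normal sub-Hopf algebra $\B\subseteq\A$, and $\Lambda_*$ is dual to $\Lambda=\A\mm\B$. For an $\A$-module $M$ we abbreviate the left $\Lambda$-module $\Tor^\B_s(\F,M)=\Tor^\A_s(\Lambda,M)$ to $H_s(\B;M)$.
\end{cons}

\begin{rec}[{The May filtration, \cite[\S3.2]{Rav86}}]\label{rec:may}
Filter $\B_*$ by giving $\xi_t^{p^s}$ and $\tau_{t-1}$ weight $2t-1$. These classes are primitive in the associated graded. Dually, $\operatorname{gr}\B$ is the tensor product of truncated polynomial algebras of height $p$ on the $P^s_t$ with $s<h(t)$ and exterior algebras on the $Q_t$ with $h(t)>0$. Hence these operations generate $\B$. Moreover $H_s(\B;\F)$ vanishes in every internal degree in which $\Tor_s^{\operatorname{gr}\B}(\F,\F)$ does.
\end{rec}

\begin{lem}\label{lem:tame}
An $\A$-module is tame if and only if the action factors through $\Lambda$ for some profile.
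\end{lem}

\begin{proof}
A $\Lambda$-module is tame because $h$ tends to infinity. Conversely, given a tame module $M$, choose $2\leq t_0<t_1<\cdots$ so that $P^s_t$ kills $M$ for $t\geq t_s$. Let $h(t)$ be the number of $s$ with $t_s\leq t$. Then $P^s_t$ kills $M$ when $s<h(t)$, and $Q_t=\pm[P^0_t,Q_0]$ kills $M$ when $h(t)>0$. These operations generate $\B$.
\end{proof}

Fix a profile. Call a $\Lambda$-module \emph{semiartinian} if it is the union of a continuous, well-ordered chain of submodules, starting at $0$, whose successive quotients are shifts of $\F$.

\begin{lem}\label{lem:sparse}
For each $s$, the $\Lambda$-module $H_s(\B;\F)$ is semiartinian.
\end{lem}

\begin{proof}
By transfinite induction it is enough to show that every nonzero quotient $W$ of $H_s(\B;\F)$ contains a shift of $\F$.

The set $D=\{0\}\cup\{\pm p^a:a\geq0\}$ is compact in $\mathbb Z_p$. The degree of each $P^a_t$ and of each $Q_t$ is a sum of four elements of $D$. By Recollection~\ref{rec:may} and the K\"unneth formula, each degree in which $H_s(\B;\F)$ is nonzero is a sum of at most $ps$ degrees of such operations. So the degrees in which $W$ is nonzero lie in the $4ps$-fold sum $D+\dots+D$, which is countable and compact. Every nonempty subset of a countable compact metric space has an isolated point, by Baire's theorem applied to its closure. We may therefore choose $0\neq w\in W$ and $r\geq0$ such that $W$ vanishes in all degrees other than $|w|$ that are congruent to $|w|$ modulo $p^r$.

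Let $\Lambda'_*\subseteq\Lambda_*$ be the sub-Hopf algebra generated by the $\xi_t^{p^{\max(r,h(t))}}$. It is concentrated in degrees divisible by $p^r$. Since $h$ tends to infinity, $\Lambda_*\mm\Lambda'_*$ is finite-dimensional. Its dual is a finite normal sub-Hopf algebra $\Gamma\subseteq\Lambda$, and $\Lambda\mm\Gamma$ is dual to $\Lambda'_*$. Thus $\Lambda$ is generated as a left $\Gamma$-module by $1$ and by elements of positive degree divisible by $p^r$. The latter kill $w$, so $\Lambda w=\Gamma w$ is finite-dimensional. A nonzero element of top degree in $\Lambda w$ spans the required submodule.
\end{proof}

\begin{rec}[{The Singer construction, \cite[\S2]{AGM}}]\label{rec:singer}
Put
\begin{align*}
\A_{m*}&=\A_*/(\tau_t\text{ for }t>m;\ \xi_t^{p^s}\text{ for }s+t>m),\\
C_{m*}&=\A_*/(\tau_t\text{ for }t>m;\ \xi_t^{p^s}\text{ for }s+t>m\text{ and }t\geq2).
\end{align*}
The duals $\A_m$ are finite sub-Hopf algebras with union $\A$. Let $m\geq1$.
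\begin{enumerate}
\item The coproduct makes $C_{m*}$ a left $\A_{m*}$-comodule algebra and a right $\A_{m-1,*}$-comodule algebra. The element $\xi_1^{p^m}$ is primitive for both coactions. Invert $\xi_1$ and adjoin a root $z$, with $z^{p-1}=\xi_1$, to form
\[ S_{m*}=C_{m*}[\xi_1^{-1}][z]=\bigoplus_{i=0}^{p-2}z^{ip^m}C_{m*}[\xi_1^{-1}]. \]
Both coactions extend to $S_{m*}$, with $z^{p^m}$ primitive.
\item The dual $S_m$ is an $\A_m$-$\A_{m-1}$-bimodule which is free on each side. Hence $S=\colim_mS_m$ is an $\A$-bimodule which is flat on each side. The maps $\A_*\to S_{m*}$ dualize to a bimodule map $\epsilon\colon S\to\A$.
\item The Singer construction of an $\A$-module $M$ is $RM=S\otimes_\A M$, equipped with $\epsilon\colon RM\to M$. Up to a suspension it is the version associated with $C_p$, denoted $T''M$ in \cite{AGM}. We have $R\F\cong\Sigma\widehat H$, and $\epsilon\colon R\F\to\F$ is surjective.
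\end{enumerate}
\end{rec}

\begin{lem}\label{lem:L}
Let $L=\F\otimes_\B S$. The right action of $\A$ on $L$ factors through $\Lambda$, and $L$ is a flat right $\Lambda$-module. For every semiartinian $\Lambda$-module $W$, the map $L\otimes_\Lambda W\to W$ induced by $\epsilon$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\Lambda_{m*}$ and $C'_{m*}$ be the images of $\Lambda_*$ in $\A_{m*}$ and $C_{m*}$, and let $\B_{m*}=\A_{m*}\mm\Lambda_{m*}$. The duals $\Lambda_m$ and $\B_m$ have unions $\Lambda$ and $\B$. We use the following theorem twice: a connected comodule algebra over a connected Hopf algebra $H$, which surjects onto $H$ as a comodule algebra, is isomorphic as a comodule to the tensor product of $H$ with its primitives \cite[Theorem~4.7]{MM65}.

First apply it to the map $C_{m*}\to\B_{m*}$ of left comodule algebras. The primitives contain $C'_{m*}$, because $\Lambda_*$ is a sub-Hopf algebra. Counting monomials shows that $C_{m*}$ and $\B_{m*}\otimes C'_{m*}$ have the same Poincar\'e series. So $C'_{m*}$ is exactly the space of left $\B_{m*}$-primitives. Next, the right coaction carries $C'_{m*}$ into $C'_{m*}\otimes\Lambda_{m-1,*}$. Applying the theorem to $C'_{m*}\to\Lambda_{m-1,*}$ shows that $C'_{m*}$ is a cofree right $\Lambda_{m-1,*}$-comodule.

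Inverting the primitive $\xi_1^{p^m}$ is a filtered colimit, and adjoining $z^{p^m}$ is a finite sum of shifts. It follows that the left $\B_{m*}$-primitives of $S_{m*}$ are $C'_{m*}[\xi_1^{-1}][z]$, and that they form an injective right $\Lambda_{m-1,*}$-comodule. All these objects are finite in each degree. Dualizing, $\F\otimes_{\B_m}S_m$ is a flat right module over the quotient $\Lambda_{m-1}$ of $\A_{m-1}$. The first two claims follow on passing to the colimit over $m$.

By flatness it suffices to check the last claim for $W=\F$. Here $L\otimes_\Lambda\F=\F\otimes_\B R\F$, so we must show that $\F\otimes_\B\widehat H$ has dimension at most one. For $i\in\{0,1\}$ we have
\[ P^s_t(u^iy^a)=\binom{a}{p^s}u^iy^{a+p^{s+t}-p^s},\qquad Q_t(uy^a)=\pm y^{a+p^t}. \]
If $b\neq-1$, choose $s$ such that the $s$-th $p$-adic digit of $b$ is not $p-1$, and then $t$ with $h(t)>s$. The $s$-th digit of $a=b+p^s-p^{s+t}$ is nonzero, so by Lucas' theorem $u^iy^b$ is in the image of $P^s_t\in\B$. For odd $p$ the class $y^{-1}$ is in the image of any $Q_t\in\B$. Only the class of degree $-1$ remains.
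\end{proof}

\begin{prop}\label{prop:singer}
For every $n\geq0$, the iterate $R^n\F\to\F$ of $\epsilon$ induces an isomorphism on $H_*(\B;-)$.
\end{prop}

\begin{proof}
Let $F_\bullet$ be a free resolution of an $\A$-module $M$. Since $S$ is flat on both sides and $\A$ is free over $\B$, the complex $S\otimes_\A F_\bullet$ is a resolution of $RM$ by flat $\B$-modules. Lemma~\ref{lem:L} gives
\[ H_s(\B;RM)\cong H_s\big(L\otimes_\Lambda(\Lambda\otimes_\A F_\bullet)\big)\cong L\otimes_\Lambda H_s(\B;M), \]
compatibly with $\epsilon$. So $RM\to M$ induces an isomorphism on $H_*(\B;-)$ whenever every $H_s(\B;M)$ is semiartinian. The result follows from Lemma~\ref{lem:sparse} by induction on $n$.
\end{proof}

To treat groups other than $C_p$ we need two further results of Adams, Gunawardena and Miller.

\begin{rec}[{\cite[\S1]{AGM}}]\label{rec:agm}
Let $V$ be an elementary abelian $p$-group of rank $n$. Put $H_V=H^*(BV)[e^{-1}]$, where $e$ is the Euler class of the reduced complex regular representation.
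\begin{enumerate}
\item The vector space $\F\otimes_\A H_V$ is finite and concentrated in degree $-n$. The quotient map $q\colon H_V\to\F\otimes_\A H_V$ induces an isomorphism on $\Tor^\A(\F,-)$.
\item If $U$ is a Sylow $p$-subgroup of $GL(V)$, then $H_V^U\cong\Sigma^{-n}R^n\F$ as $\A$-modules.
\end{enumerate}
We write $K_V=\ker q$, so that $K_{C_p}=K$.
\end{rec}

\begin{thm}\label{thm:alg}
For every profile and every elementary abelian $p$-group $V$ we have $H_*(\B;K_V)=0$. Consequently $\Ext_\A(K_V,N)=0$ for every tamely complete module $N$.
\end{thm}

\begin{proof}
The group $U$ acts freely on the complement of the $\F$-rational hyperplanes in $V\otimes\overline{\mathbb F}_p$. The localized polynomial subalgebra of $H_V$ is therefore Galois over its $U$-invariants, and contains an element of trace $1$. It follows that $H_V$ is projective, hence free, over $\F[U]$. The powers of the augmentation ideal of $\F[U]$ then give a finite filtration of $H_V$ by $\A$-submodules, whose quotients are finite sums of copies of $(H_V)_U\cong H_V^U$. By Recollection~\ref{rec:agm}(2) and Proposition~\ref{prop:singer}, each $H_s(\B;H_V)$ is bounded below. So is each $H_s(\B;K_V)$.

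Suppose that $s$ is least with $H_s(\B;K_V)\neq0$. The change of rings spectral sequence gives
\[ \F\otimes_\Lambda H_s(\B;K_V)\cong\Tor_s^\A(\F,K_V)=0, \]
which contradicts Nakayama's lemma for bounded below modules. This proves the first claim.

Let $F_\bullet$ be a free resolution of $K_V$ over $\A$. We have shown that the complex of free modules $\Lambda\otimes_\A F_\bullet$ is acyclic, so it is contractible. By Lemma~\ref{lem:tame}, $\Hom_\A(F_\bullet,N)$ is acyclic for every tame $N$, and hence for every finite extension of tame modules. If $N$ is tamely complete, then $\Hom_\A(F_\bullet,N)$ is the limit of the acyclic complexes $\Hom_\A(F_\bullet,N/N_n)$ along surjections, so it too is acyclic.
\end{proof}

The following converse is not needed later.

\begin{prop}\label{prop:sharp}
Let $J\subseteq\A$ be a Hopf ideal. Then $\Ext_\A(K,N)=0$ for all $\A/J$-modules $N$ if and only if $\A/J$ is tame.
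\end{prop}

\begin{proof}
If $\A/J$ is tame then so are its modules, and Theorem~\ref{thm:alg} applies. In general $\A/J=\A\mm\B'$ for a normal sub-Hopf algebra $\B'$. The dual of $\B'$ is the quotient of $\A_*$ by some of the $\tau_t$ and by the $\xi_t^{p^{k(t)}}$, for a nondecreasing function $k$ with values in $\mathbb N\cup\{\infty\}$; see \cite{AM74}, \cite[Chapter~15]{Mar83} and \cite[Proposition~2.2]{Pal26}. If $\A/J$ is not tame, then $k$ is bounded by some integer $s$. Multiplication by $y^{p^s}$ is then a $\B'$-linear automorphism of $\widehat H$. So the nonzero vector space $\F\otimes_{\B'}\widehat H$ is infinite-dimensional, and $\F\otimes_{\B'}K\neq0$. The dual of the latter is $\Hom_\A(K,N)$, where $N$ is the dual of $\A/J$.
\end{proof}

\section{The Segal conjecture for tamely complete spectra}\label{sec:main}

We pass from algebra to topology by the limit of Adams spectral sequences used in \cite{Lin80,CMP,BS}. We include a construction because the coefficient spectrum need not have finite type. The \emph{continuous cohomology} of a tower $\{D_k\}$ is $\colim_kH^*D_k$.

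\begin{lem}\label{lem:ss}
Let $\{D_k\}$ be a tower of finite type spectra with continuous cohomology $M$, and let $X$ be bounded below. There is a conditionally convergent spectral sequence
\[ E_2^{s,t}=\Ext_\A^{s,t}(M,H_*X)\Longrightarrow\pi_{t-s}\lim_k(D_k\otimes X). \]
In particular, the limit is zero if these Ext groups vanish.
\end{lem}

\begin{proof}
Let $Y$ be a bounded below $\F$-module spectrum. Then $H_*Y\cong\Hom_{\F}(\A,\pi_*Y)$ is an injective $\A$-module, and the slant product gives isomorphisms
\[ \pi_*(D_k\otimes Y)\cong\Hom_\A(H^*D_k,H_*Y)\cong\Hom_{\F}(H^*D_k,\pi_*Y). \]
The last description shows that this tower has no $\lim^1$. Thus $\pi_*\lim_k(D_k\otimes Y)\cong\Hom_\A(M,H_*Y)$, naturally for all maps of spectra between such $Y$.

Apply this to the cosimplicial spectrum $Y^\bullet=\F^{\otimes\bullet+1}\otimes X$, whose homology is an injective resolution of $H_*X$. Each $D_k\otimes X$ is bounded below and $p$-complete, so it is the totalization of $D_k\otimes Y^\bullet$ \cite{Bou79}. Hence $\lim_k(D_k\otimes X)\cong\operatorname{Tot}\lim_k(D_k\otimes Y^\bullet)$, and we take the spectral sequence of this totalization. For the last sentence see \cite[\S7]{Boa}.
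\end{proof}

Call a tower $\{D_k\}$ \emph{$X$-good} if $(\lim_kD_k)\otimes X\to\lim_k(D_k\otimes X)$ is an isomorphism. Such towers are closed under extensions. Write $\rho_W$ for the reduced complex regular representation of a finite group $W$.

\begin{lem}\label{lem:good}
Let $W$ be a finite $p$-group and let $X$ be bounded below with tamely complete homology. The tower $D_k=(\Ss^{-k\rho_W})_{hW}$ is $X$-good.
\end{lem}

\begin{proof}
By the Thom isomorphism, the continuous cohomology is $H^*(BW)$ with the Euler class of $\rho_W$ inverted. That class restricts to zero on every proper subgroup. If $W$ is not elementary abelian it is therefore nilpotent \cite{Qui71}, and both limits vanish by Lemma~\ref{lem:ss}.

Suppose $W$ is elementary abelian of rank $n$, and apply Lemma~\ref{lem:ss} with coefficients $\Ss$. The $E_2$-page is $\Ext_\A(\F\otimes_\A H_W,\F)$. It is finite in each bidegree, so the spectral sequence converges strongly. It vanishes for $t-s<-n$, so the classes in $E_2^{0,-n}$ survive. A basis of these gives a map $Z\to\lim_kD_k$, with $Z$ a finite sum of copies of $\Ss^{-n}$, which induces $q\colon H_W\to H^*Z$.

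The tower $\cofib(Z\to D_k)$ has continuous cohomology $K_W$. By Theorem~\ref{thm:alg} and Lemma~\ref{lem:ss}, both $Z\to\lim_kD_k$ and $Z\otimes X\to\lim_k(D_k\otimes X)$ are isomorphisms.
\end{proof}

What remains is a form of Carlsson's induction; compare \cite{Car84,CMP,BR,Sub26}. As in \cite{Sub26}, we take the theorem for the sphere as known.

\begin{thm}\label{thm:main}
Let $X$ be a $p$-complete, bounded below spectrum with tamely complete homology. For every finite $p$-group $G$ the canonical map $\Ss^{BG}\otimes X\to X^{BG}$ is an isomorphism. In particular, $X\to X^{tC_p}$ is an isomorphism.
\end{thm}

\begin{proof}
Let $X_G=\Ss_G\otimes X$ be the genuine $G$-spectrum inflated from $X$. Fixed points preserve colimits, so $(Y\otimes X_G)^G\cong Y^G\otimes X$ for every $G$-spectrum $Y$. The classical Segal conjecture says that the $p$-complete sphere $\Ss_G$ is Borel complete \cite{Car84,MM82}. The map in the statement is therefore obtained by taking $G$-fixed points of
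\[ \eta\colon X_G\longrightarrow F(EG_+,X_G). \]
We induct on $|G|$, the trivial group being clear. Let $G\neq1$ and $\rho=\rho_G$.

By induction, $\fib\eta$ restricts to zero on all proper subgroups. The $G$-space $S^{\infty\rho}$ is built from $S^0$ by attaching cells with proper isotropy, and it is nonequivariantly contractible. These two facts give the first two isomorphisms in
\begin{equation}\label{eq:defect}
(\fib\eta)^G\cong\map_G(S^{\infty\rho},\fib\eta)\cong\map_G(S^{\infty\rho},X_G)\cong\lim_k(F_k\otimes X),
\end{equation}
where $F_k=(\Ss^{-k\rho})^G$. Taking $X=\Ss$ shows that $\lim_kF_k=0$. So it suffices to prove that $\{F_k\}$ is $X$-good.

By isotropy separation, the fixed points $Y^G$ of a $G$-spectrum have a natural finite filtration with one quotient $(\Phi^HY)_{hW_G(H)}$ for each conjugacy class of subgroups. Thus $\{F_k\}$ is a finite extension of the towers
\[ \big\{(\Ss^{-k\rho^H})_{hW_G(H)}\big\}_k. \]
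If $H$ is not normal, then $\rho^{N_G(H)}\neq0$. In that case $\rho^H$ has a nonzero $W_G(H)$-fixed vector, the transition maps are null, and the tower is $X$-good. If $H$ is normal, then $\rho^H=\rho_{G/H}$ and Lemma~\ref{lem:good} applies. This completes the induction.

For $G=C_p$ we conclude that $\eta$ is an isomorphism. On geometric fixed points it is the map $X\to X^{tC_p}$.
\end{proof}

\section{Examples of tamely complete spectra}\label{sec:ex}

\begin{ex}
Let $J\subseteq\A$ be a two-sided ideal which, for each $s$, contains $P^s_t$ for all large $t$. Then every $J$-adically complete module is tamely complete. The case $J=I$ recovers the main theorem of \cite{BS} and its extension to $p$-groups in \cite{Sub26}.
\end{ex}

\begin{ex}\label{ex:coh}
Let $X$ be bounded below, not necessarily of finite type. Suppose that for each $x\in H^*X$ and each $s$ we have $P^s_tx=0$ for $t\gg0$. Then $H_*X$ is tamely complete.
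\end{ex}

\begin{proof}[Details]
Each $H^nX$ is profinite, being dual to $H_nX$, and Steenrod operations are continuous. For fixed $s$, the group $H^nX$ is the increasing union over $t_0$ of the closed subgroups $\bigcap_{t\geq t_0}\ker P^s_t$. By Baire's theorem one of these has finite index, so a later one is all of $H^nX$.

Apply this in the finitely many nonzero degrees up to $n+1$. The proof of Lemma~\ref{lem:tame} then gives a profile for which the augmentation ideal of $\B$ kills $H^{\leq n}X$. By normality it kills $\A\cdot H^{\leq n}X$. Let $N_n\subseteq H_*X$ be the annihilator of this submodule. Then $H_*X/N_n$ embeds in the dual of a $\Lambda$-module, so it is tame. Finally, $N_n=H_*X$ for $n\ll0$, and $N_n$ lies in homological degrees above $n$, so the filtration is complete.
\end{proof}

\begin{ex}\label{ex:ring}
Let $X$ be a bounded below homotopy ring spectrum such that $H_*X$ is generated as an algebra by classes of bounded degree. Then $H_*X$ is tame.
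\end{ex}

\begin{proof}[Details]
The coaction on the generators involves only a bounded range of degrees of $\A_*$. So for some $n$ it involves only the sub-Hopf algebra generated by the $\xi_t$ and $\tau_t$ with $t\leq n$. The coaction is multiplicative, so the same is true on all of $H_*X$. Hence $P^s_t$ acts as zero for $t>n$.
\end{proof}

\begin{ex}\label{ex:Xn}
Ravenel's spectra $X(n)$ and $T(n)$ \cite[\S6.5]{Rav86} and Mahowald's spectra $y(n)$ \cite{Mah79,MRS} are ring spectra with
\begin{gather*}
H_*X(n)=\F[b_1,\dots,b_{n-1}],\qquad H_*T(n)=\F[\xi_1,\dots,\xi_n],\\
H_*y(n)=\F[\xi_1,\dots,\xi_n]\otimes E[\tau_0,\dots,\tau_{n-1}],
\end{gather*}
where at $p=2$ the generators for $T(n)$ are the $\xi_i^2$. If $X$ is any of these and $G$ is a finite $p$-group, Theorem~\ref{thm:main} gives
\[ X^{BG}\cong\bigoplus_{(H)}X\otimes\Sigma^\infty_+BW_G(H). \]
The homology is not $I$-complete for $X(n)$ with $n\geq p$, nor for $T(n)$ and $y(n)$ with $n\geq1$.
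\end{ex}

\begin{proof}[Details]
In these cases the map $H_*X\to\A_*$ induced by $X\to\F$ is an isomorphism in degree zero, and its image contains $\F[\xi_1^p]$. The operation $P^pP^{p^2}\cdots P^{p^k}\in I^k$ takes $\xi_1^{p+p^2+\dots+p^k}$ to $\pm1$. So $1\in I^kH_*X$ for every $k$.
\end{proof}

\section{Spectra with the same homology}\label{sec:no}

For a finite $p$-group $G$ put $\Theta_G(X)=\cofib(\Ss^{BG}\otimes X\to X^{BG})$. We say that $X$ satisfies the Segal conjecture for $G$ if $\Theta_G(X)=0$. For $C_p$ this agrees with our earlier usage, by isotropy separation. The functor $\Theta_G$ is exact and vanishes on finite spectra. Since $\Ss^{BG}$ is connective, it also preserves products $\prod_nX_n$ in which the connectivity of $X_n$ tends to infinity.

\begin{rec}[{\cite{Mar74}, \cite[Chapters 13, 15 and 16]{Mar83}}]\label{rec:inj}
The Steenrod algebra is injective as a graded module over itself. Consequently $\pi_*\map(\F,X)\cong\Hom_\A(H^*X,\A)$ for $X$ of finite type. This group is zero if $X$ is a suspension spectrum. Indeed, $P^i$ kills a given class of $H^*X$ for $i\gg0$, whereas the admissible basis shows that $P^ia\neq0$ for $0\neq a\in\A$ and $i\gg0$.
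\end{rec}

We will cancel $\Theta_G(X)$ by a map of Adams filtration two, which homology cannot distinguish from zero.

\begin{prop}\label{prop:cancel}
Let $X$ be of finite type. There is a fiber sequence $Y\to X\to Z$ of finite type spectra such that
\begin{enumerate}
\item $H_*Y\cong H_*(X\oplus\Sigma^{-1}Z)$ as $\A$-modules, and
\item $\Theta_G(Y)=0$ for every finite $p$-group $G$ with $\map(\F,\Theta_G(X))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $X$ is connective. Choose a minimal cell structure and let $X_n$ be the quotient of $X$ by its $(3n-1)$-skeleton. The maps $X=X_0\to X_1\to\cdots$ have finite fibers, so $\Theta_G$ inverts them.

Consider sequences $T_\bullet=(T_0\to T_1\to\cdots)$ of finite spectra in which $T_n$ has dimension at most $2n$ and the maps are injective on homology. Let $Z(T_\bullet)$ be the spectrum of maps of sequences $T_\bullet\to X_\bullet$, that is,
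\[ Z(T_\bullet)=\fib\Big(\delta\colon\prod_n\map(T_n,X_n)\longrightarrow\prod_n\map(T_n,X_{n+1})\Big). \]
Here $\delta(a)_n$ is the restriction of $a_{n+1}$ minus the image of $a_n$. The $n$-th factors are $n$-connective. So $Z(T_\bullet)$ has finite type, and naturally in $T_\bullet$ we have
\begin{equation}\label{eq:thetaZ}
\Theta_G(Z(T_\bullet))\cong\map\big(\colim_nT_n,\Theta_G(X)\big).
\end{equation}
The restriction maps are surjective on homology. Solving for $a_1,a_2,\dots$ in turn, we see that $\delta$ is too. Hence there is a natural injection
\begin{equation}\label{eq:inj}
H_*Z(T_\bullet)\hookrightarrow\prod_nH^*T_n\otimes H_*X_n.
\end{equation}

Let $\bar H=\fib(\Ss\to\F)$, and let $\bar H_n$ be its $n$-skeleton in a minimal cell structure. The maps $\bar H_n\otimes\bar H_n\to\bar H_n\to\Ss$ induced by $\bar H\to\Ss$ are zero on homology. Regarding $\Ss$ as a constant sequence, we obtain
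\[ X=Z(\Ss)\xrightarrow{\ f\ }Z(\bar H_\bullet)\xrightarrow{\ g\ }Z(\bar H_\bullet\otimes\bar H_\bullet)=:Z. \]
By \eqref{eq:inj}, both $f$ and $g$ are zero on homology. Put $Y=\fib(gf)$. The extension
\[ 0\to H_*\Sigma^{-1}Z\to H_*Y\to H_*X\to0 \]
is the pushout along $g_*=0$ of the corresponding extension for $\fib f$. It therefore splits, which proves (1).

By \eqref{eq:thetaZ} we have $\Theta_G(Y)\cong\map(E,\Theta_G(X))$, where $E=\cofib(\bar H\otimes\bar H\to\Ss)$. There is a cofiber sequence $\bar H\otimes\F\to E\to\F$ whose outer terms are sums of shifts of $\F$. This proves (2).
\end{proof}

\begin{thm}\label{thm:nohom}
There are finite type spectra $Y$ and $Y'$, with $H_*Y\cong H_*Y'$ as $\A$-modules, such that $Y$ satisfies the Segal conjecture for every finite $p$-group and $Y'$ does not satisfy it for $C_p$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:cancel} to $X=\Sigma^\infty BC_p$ and put $Y'=X\oplus\Sigma^{-1}Z$. Both $X$ and $\Ss^{BG}\otimes X$ are suspension spectra of finite type. By Recollection~\ref{rec:inj}, the functor $\map(\F,-)$ vanishes on them, and hence on $X^{BG}$ and on $\Theta_G(X)$. So $\Theta_G(Y)=0$ for all $G$.

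On the other hand $\pi_0(\Ss^{BC_p}\otimes X)=0$ for connectivity reasons, while the identity of $X$ gives a nonzero class in $\pi_0X^{BC_p}$. So $\Theta_{C_p}(X)$ is nonzero, and it is a summand of $\Theta_{C_p}(Y')$.
\end{proof}

In particular tame completeness is not necessary, since by Theorem~\ref{thm:main} the module $H_*Y\cong H_*Y'$ cannot be tamely complete. The Segal conjecture does still constrain cohomology, in the following way.

\begin{thm}\label{thm:summand}
For a finite type spectrum $X$ the following are equivalent.
\begin{enumerate}
\item $\Hom_\A(K\otimes H^*X,\A)=0$.
\item $H^*X$ is a direct summand of $H^*Y$ for some finite type spectrum $Y$ satisfying the Segal conjecture for $C_p$.
\item $H^*X$ is a subquotient of $H^*Y$ for some such $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
For $G=C_p$ the formula \eqref{eq:defect} requires no hypothesis on $X$, and gives $\Sigma^{-1}\Theta_{C_p}(X)\cong\lim_k(F_k\otimes X)$. There are cofiber sequences $\Ss^{-1}\to D_k\to F_k$, with $D_k$ as in Lemma~\ref{lem:good}. Since $\lim_kF_k=0$, the map $\Ss^{-1}\to\lim_kD_k$ is an isomorphism. It therefore agrees up to a unit with the map constructed in that lemma, and $\{F_k\}$ has continuous cohomology $K$.

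The groups $\Hom_\A(H^*F_k\otimes H^*X,\A)$ form a tower of profinite groups in each degree, so they have no $\lim^1$. Recollection~\ref{rec:inj} now gives
\[ \pi_*\map\big(\F,\Sigma^{-1}\Theta_{C_p}(X)\big)\cong\Hom_\A(K\otimes H^*X,\A). \]
Thus (1) implies (2) by Proposition~\ref{prop:cancel}, and (2) clearly implies (3). Given (3), the same formula for $Y$ shows that the functor $\Hom_\A(K\otimes-,\A)$ vanishes on $H^*Y$. This functor is exact because $\A$ is injective, so it vanishes on $H^*X$.
\end{proof}

\begin{ex}
By the proof of Theorem~\ref{thm:nohom}, these conditions hold for every suspension spectrum of finite type. They fail when $H^*X\cong\A\otimes_{\A_m}M$ with $M\neq0$, as for $ku$, $ko$ and $BP\langle n\rangle$. Indeed, the group in (1) is then $\Hom_{\A_m}(K\otimes M,\A)$. It is nonzero because $\A$ is injective over $\A_m$ and contains a shift of the only simple $\A_m$-module.
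\end{ex}

\end{document}
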